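\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\C}{\mathbf C}
\newcommand{\x}{\noindent}
\newcommand{\vs}{\vspace{3mm}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\BB}{\mathcal B}

\begin{document}
\title[Negative curvature on product manifolds]{Negative curvature on complex product manifolds: torsion and optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a product of two complex manifolds of positive dimensions carries no complete Hermitian metric with negatively pinched bisectional curvature. This removes the hypothesis of bounded torsion from a theorem of Seshadri and Zheng. We also find the exact growth threshold in the K\"ahler case: for a nondecreasing function $G$, some product carries a complete K\"ahler metric with bisectional curvature between $-CG(r)$ and $-1$ if and only if $\int^\infty G^{-1/2}<\infty$. The non-existence results extend to holomorphic fibre bundles.
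\end{abstract}

\maketitle

\x {\bf \S 1. Introduction} \vs

By Preissmann's theorem, a compact Riemannian manifold of negative sectional curvature is never a product. The complex analogue concerns the bisectional curvature $B$ of the Chern connection. A compact Hermitian manifold with $B<0$ has ample cotangent bundle, and this excludes a holomorphic product decomposition.

In the non-compact case, Seshadri and Zheng \cite{SZ} proved that a product has no complete Hermitian metric with $B$ pinched between two negative constants, {\it provided the torsion $T$ is bounded}. The proviso is needed for the Schwarz lemma and the maximum principle that they use, and a bound on the Chern curvature does not by itself bound the torsion (see \S 3). Our main result is that the proviso can be dropped.

Throughout, manifolds are connected, $D$ is the unit disc, $r$ is the distance from a fixed point, and $G:[0,\infty)\to[1,\infty)$ is a nondecreasing function.

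\vs

\x {\bf Theorem 1.} {\em If $X$ and $Y$ are complex manifolds of positive dimensions, then no complete Hermitian metric on $X\times Y$ has bisectional curvature pinched between two negative constants. More generally, no complete Hermitian metric on $X\times Y$ satisfies $-G(r)\le B\le -1$ with $G(r)=o(\log^2r)$.}

\vs

The subject began with P. Yang \cite{Ya}, who treated K\"ahler metrics on the polydisc. Mok \cite{M} and Zheng \cite{Z} obtained extensions to Hermitian metrics with bounded torsion, and Seshadri \cite{S} considered negative sectional curvature on arbitrary products. After \cite{SZ}, Tosatti \cite{To} and Fan, Tam and Yu \cite{FTY} passed to almost-Hermitian metrics, again with restrictions on the torsion. What allows us to avoid such restrictions is the following local estimate, in which $R$ is the Chern curvature and $\omega$ is the fundamental form.

\vs

\x {\bf Theorem 2.} {\em Let $p$ be a point of a Hermitian manifold of dimension $n$, let $K>0$, and suppose that the closed ball of radius $K^{-1/2}$ about $p$ is compact. Suppose that on this ball $|R|\le K$, and that there is a closed real $(1,1)$-form $\sigma$ on it with $\omega\le\sigma\le\Lambda\omega$. Then
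\[ |T|(p)\ \le\ \sqrt K\,\exp\big(C(n)\sqrt\Lambda\,\big). \]
In particular, every complete Hermitian metric with negatively pinched bisectional curvature has bounded torsion.}

\vs

Seshadri and Zheng also asked whether the lower curvature bound is needed, and they recorded Mok's question whether the bidisc has a complete K\"ahler metric with $B\le-1$. Tam and Yu \cite{TY} showed that no product has such a metric with Ricci curvature $\ge -C(1+r)^2$. (When $B<0$, lower bounds for $B$ and for the Ricci curvature are equivalent up to a dimensional factor.) Recently Broder and Gaussier \cite{BG} answered Mok's question affirmatively, by a construction that gives no rate of growth for the curvature. Our next result locates the transition between these two theorems.

\vs

\x {\bf Theorem 3.} {\em {\rm (a)} If $\int_0^\infty G^{-1/2}=\infty$, then no product of two complex manifolds of positive dimensions has a complete Hermitian metric satisfying, for some constant $C$,
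\[ -CG(r)\le B\le-1,\qquad |T|^2\le CG(r). \]

{\rm (b)} If $\int_0^\infty G^{-1/2}<\infty$, then every polydisc $D^n$ has a complete K\"ahler metric with $-CG(r)\le B\le-1$ for some constant $C$, where $r$ is the distance from the origin.}

\vs

For example, the bidisc has a complete K\"ahler metric with
\[ -C(1+r)^2\log^a(e+r)\le B\le-1 \]
if and only if $a>2$. Finally, only a small part of the product structure is used.

\vs

\x {\bf Proposition 4.} {\em Theorems 1 and 3(a) hold for every complex manifold $M$ that admits a holomorphic immersion $\Psi:X\times D\to M$ with $\dim X>0$ and $\Psi(\cdot,0):X\to M$ proper. This includes all locally trivial holomorphic fibre bundles with base and fibre of positive dimensions, and all bounded symmetric domains of rank at least two.}

\vs\vs

\x {\bf \S 2. Proofs} \vs

The idea behind Theorem 2 is as follows. Near a point of very large torsion, the rescaled metric resembles an invariant metric on a non-abelian complex Lie group, as in Boothby's description of compact Chern-flat manifolds \cite{Bo}. Such a group contains families of complex lines that spread apart. This is incompatible with a closed form comparable to $\omega$, as we show by averaging over discs in the manner of Yang \cite{Ya}.

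For Theorem 3(a) we start, as in \cite{TY}, from a bounded holomorphic vector field along a slice. We apply to it the weight $\int G^{-1/2}$, which is familiar from the Omori--Yau maximum principle \cite{PRS}. For Theorem 3(b) we follow \cite{BG} in pulling back the metric of a ball by a bounded complete immersion. They use immersions such as those of Jones \cite{J}. We use instead a lacunary series with values in Hilbert space, whose second fundamental form can be estimated.

We identify real tangent vectors with their $(1,0)$-parts, and put $|\xi|^2=g_{i\bar j}\xi^i\ov{\xi^j}$ and $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$. Tensors carry the Hilbert--Schmidt norm. Our conventions are
\[ \Gamma_{ij}^k=g^{k\bar l}\partial_ig_{j\bar l},\quad T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k,\quad R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma_{ik}^l,\quad
B(\xi,\zeta)=\frac{R(\xi,\bar\xi,\zeta,\bar\zeta)}{|\xi|^2|\zeta|^2}. \]
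By polarization, $|R|\le C(n)\max|B|$ at each point. If $W$ is a holomorphic vector field along a holomorphic curve $c(s)$, then
\begin{equation}\label{hol}
\partial_s\partial_{\bar s}|W|^2=|\nabla_sW|^2-R(c',\ov{c'},W,\ov W),\qquad
\partial_s\partial_{\bar s}\log|W|^2\ge-B(c',W)|c'|^2,
\end{equation}
the inequality holding where $c'$ and $W$ are nonzero. We shall use two classical results. The first is Ahlfors' lemma, which involves no torsion by (\ref{hol}). The second is Moser's Harnack inequality.

\vs

\x {\bf Theorem 5 (\cite{A}).} If $M$ is a Hermitian manifold with holomorphic sectional curvature $\le-1$, then $|c'(0)|^2\le2$ for every holomorphic map $c:D\to M$.

\vs

\x {\bf Theorem 6 (\cite[Theorems 8.17 and 8.18]{GT}).} Let $w\ge0$ be a smooth solution of
\[ \partial_i(a^{ij}\partial_jw)+b^i\partial_iw=\partial_iF^i+F^0 \]
on the ball $|v|<a_0$ in $\mathbf R^m$. Suppose that $(a^{ij})$ is symmetric with eigenvalues in $[1/L,L]$, and that $|b^i|\le L$. Then
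\[ \sup_{|v|\le a_0/5}w\le C(m,L,a_0)\Big(w(0)+\max_{0\le i\le m}\sup|F^i|\Big). \]

\vs

\x {\bf Proof of Theorem 1} (from Theorems 2 and 3(a)): \ Let $g$ be a complete Hermitian metric on an $n$-dimensional manifold, with $-G(r)\le B\le-1$. The form $\sigma=\frac1n\ii\partial\bar\partial\log\det(g_{i\bar j})$ is globally defined and closed. In a unitary frame,
\[ \sigma_{i\bar j}\xi^i\ov{\xi^j}=-\frac1n\sum_kR(\xi,\bar\xi,e_k,\bar e_k), \]
so $\omega\le\sigma\le G(r)\omega$. We may therefore apply Theorem 2 at any point $p$, with $\Lambda=G(r(p)+1)$ and $K=C(n)\Lambda\ge1$. This gives
\begin{equation}\label{tor}
|T|^2\le\exp\big(C\sqrt{G(r+1)}\,\big).
\end{equation}
A negatively pinched metric can be rescaled so that this applies with $G$ constant, which proves the last assertion of Theorem 2.

If $G(r)=o(\log^2r)$, then both $|T|^2$ and $-B$ are at most $C(1+r)^2$. Theorem 3(a) excludes this on a product. \qed

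\vs

\x {\bf Proof of Theorem 2}: \ We may assume that $n\ge2$ and, after scaling, that $K=1$. In this proof $C$ denotes constants that depend only on $n$ and may change from line to line, and $\BB(x,a)$ is a closed metric ball. Put $\tau=|T|(p)$, and let $N\ge2$ be any number with $\tau\ge6N$. We shall show that
\begin{equation}\label{goal}
N^2\le C_0\Lambda+\Lambda e^{CN}\tau^{-1/2},
\end{equation}
where $C_0\ge3$ depends only on $n$. This suffices: for $N=\sqrt{(C_0+1)\Lambda}$ it shows that either $\tau<6N$ or $\tau\le e^{2CN}$.

\vs

\x {\it Step 1. Rescaling.} Let $q$ maximize $(1-d(p,\cdot))|T|$ on $\BB(p,1)$. Write $\rho=1-d(p,q)$ and $\tau_q=|T|(q)$, so that $\rho\tau_q\ge\tau$. The radius $3N/\tau_q$ is at most $3N\rho/\tau\le\rho/2$. Hence on $\BB(q,3N/\tau_q)$ we have
\[ |T|\le\frac{\tau_q}{1-3N/\tau}\le(1+\eta)\tau_q,\qquad\text{where }\ \eta=\frac{6N}\tau\le1. \]
Multiply $g$ and $\sigma$ by $\tau_q^2$. In the new metric $\BB(q,3N)$ is compact, and on it
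\begin{equation}\label{norm}
|T|\le1+\eta,\qquad |T|(q)=1,\qquad|R|\le\tau^{-2}\le\eta,\qquad\omega\le\sigma\le\Lambda\omega.
\end{equation}

Let $\pi$ be the projection of the bundle of unitary frames. Let $\theta$ be its canonical $\C^n$-valued form and $\phi$ the Chern connection form. At a frame $u$, the torsion is a skew {\it complex}-bilinear map $T(u):\C^n\times\C^n\to\C^n$. The curvature is a real-bilinear map $\Omega(u):\C^n\times\C^n\to\mathfrak u(n)$ of norm at most $C\eta$.

For $v\in\C^n$, let $u\cdot v$ be the time-one flow, starting at $u$, of the vector field on which $\theta=v$ and $\phi=0$. The flow line projects to a Chern geodesic of length $|v|$. All the flow lines used below stay over $\BB(q,3N)$, so they exist.

Suppose that $u$ and $v$ depend on a real parameter $y$. Put $U=u\cdot(\lambda v)$ for $0\le\lambda\le1$, and let $P=\theta(\partial_yU)$ and $Q=\phi(\partial_yU)$. Evaluating the two structure equations on $(\partial_\lambda,\partial_y)$ gives
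\begin{equation}\label{jac}
\partial_\lambda P=\partial_yv+Qv+T(U)(v,P),\qquad\partial_\lambda Q=\Omega(U)(v,P).
\end{equation}

\vs

\x {\it Step 2. The torsion is almost parallel.} Fix a frame $u$ over a point $x\in\BB(q,2N)$, and consider the map $v\mapsto u\cdot v$ on a ball $|v|<a_0\le1$. Its derivative is given by (\ref{jac}) with $P=Q=0$ at $\lambda=0$. By Gronwall's inequality, for a suitable $a_0=a_0(n)$, we have at $\lambda=1$
\[ |P-\partial_yv|\le\tfrac12|\partial_yv|,\qquad|Q|\le C\eta|\partial_yv|. \]
So $v\mapsto\pi(u\cdot v)$ is a local diffeomorphism. Pull back $g$ and the complex structure by it. The resulting metric on $\{|v|<a_0\}$ lies between $\frac14$ and $4$ times the Euclidean one, and $u\cdot v$ is a unitary frame field whose connection matrix is bounded by $C\eta$.

Write $T(u)=|T|(x)\,S$ with $|S|=1$, and put $h(v)=\langle T(u\cdot v),S\rangle$. The bound on the connection matrix and the Bianchi identity
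\[ \nabla_{\bar l}T^k_{ij}=R_{j\bar li}{}^k-R_{i\bar lj}{}^k \]
show that $|\bar\partial h|\le C\eta$.

For any function $f$, let $Z_f=g^{i\bar j}f_{\bar j}\partial_i$ and $\Box f=g^{i\bar j}f_{i\bar j}$, in local holomorphic coordinates. Differentiating $g^{i\bar j}\det g$ gives
\[ \operatorname{div}Z_f=\Box f+\sum_{i,k}T^i_{ki}Z_f^k. \]
We use this identity twice. For real $f$, it shows that the Riemannian Laplacian $\Delta f=4\operatorname{Re}\operatorname{div}Z_f$ differs from $4\Box f$ by a first-order term with coefficients bounded by $C$. For $f=h$, it shows that $\Box h$ differs from $\operatorname{div}Z_h$ by at most $C\eta$, and we know that $|Z_h|\le C\eta$. Since $\Box$ is a real operator, the function
\[ w=1+\eta-\operatorname{Re}h\ \ge\ 0 \]
satisfies, in the coordinates $v$, an equation as in Theorem 6 with $L\le C$ and $|F^i|\le C\eta$.

Put $m=1+\eta-|T|$. Then $w(0)=m(x)$, so $w(v)\le C(m(x)+\eta)$ for $|v|\le a_0/5$. By (\ref{norm}),
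\[ m(\pi(u\cdot v))\le w(v),\qquad|T(u\cdot v)-(1+\eta)S|^2\le2(1+\eta)w(v). \]
Consequently, for $|v|\le a_0/5$,
\begin{equation}\label{step}
m(\pi(u\cdot v))+|T(u\cdot v)-T(u)|^2\le C(m(x)+\eta).
\end{equation}

Now fix a frame $u_0$ over $q$ and put $T_0=T(u_0)$. From here on, $O(\varepsilon)$ stands for any quantity bounded by $e^{CN}\sqrt\eta$. We have $m(q)=\eta$. Cutting two flow lines into at most $CN$ short pieces and iterating (\ref{step}), we obtain
\begin{equation}\label{par}
T\big((u_0\cdot v)\cdot v'\big)=T_0+O(\varepsilon)\qquad\text{for }|v|,|v'|\le N.
\end{equation}

\vs

\x {\it Step 3. A spreading family of discs.} Since $|T_0|=1$, there are unit vectors $\xi,\zeta\in\C^n$ with $|T_0(\xi,\zeta)|\ge1/n$. Let $A=T_0(\xi,\cdot)$, an endomorphism of norm at most $1$, and let $V(t)=e^{tA}\zeta$. On the bidisc $\{|s|<N,\ |t|<N\}\subset\C^2$ define
\[ \Phi(s,t)=(u_0\cdot s\zeta)\cdot t\xi. \]
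We claim that
\begin{equation}\label{pull}
\Phi^*\theta=V(t)\,ds+\xi\,dt+O(\varepsilon).
\end{equation}

To see this, vary $(s,t)$ with unit velocity $(\dot s,\dot t)$, and apply (\ref{jac}) along the two flow lines in succession. The initial values are $P=Q=0$, and the coefficients are bounded by $CN$. Hence $|P|+|Q|\le e^{CN}$ throughout. The second equation then gives $Q=O(\varepsilon)$, and by (\ref{par}) the first becomes
\[ \partial_\lambda P=\partial_yv+T_0(v,P)+O(\varepsilon). \]
On the first flow line $v=s\zeta$. As $T_0(\zeta,\zeta)=0$, the equation without the error term has the solution $\lambda\dot s\zeta$. On the second flow line $v=t\xi$. As $A\xi=0$, the solution without the error term that starts at $\dot s\zeta$ is $\dot s\,e^{\lambda tA}\zeta+\lambda\dot t\xi$. Gronwall's inequality now yields (\ref{pull}).

\vs

\x {\it Step 4. Stokes' theorem.} The form $\alpha=(\pi\circ\Phi)^*\sigma$ is closed. In the frame $\Phi(s,t)$, the form $\sigma$ is given by a Hermitian matrix with eigenvalues in $[1,\Lambda]$. By (\ref{pull}), $\alpha=\beta+\Lambda\,O(\varepsilon)$, where $\beta$ is a $(1,1)$-form on the bidisc whose diagonal coefficients satisfy
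\begin{equation}\label{beta}
|V(t)|^2\le\beta_{s\bar s}\le\Lambda|V(t)|^2,\qquad1\le\beta_{t\bar t}\le\Lambda.
\end{equation}

Let $\chi$ be a smooth real function with compact support in the bidisc, and put
\[ \nu=d\operatorname{Re}\big(\ii\chi_{\bar t}\,d\bar t-\ii\chi_{\bar s}\,d\bar s\big). \]
The terms in $ds\wedge d\bar t$ and $dt\wedge d\bar s$ cancel on taking the real part. So the $(1,1)$-part of $\nu$ is
\[ \ii\big(\chi_{t\bar t}\,dt\wedge d\bar t-\chi_{s\bar s}\,ds\wedge d\bar s\big). \]
Since $\int\alpha\wedge\nu=0$, it follows that
\begin{equation}\label{stokes}
\int\beta_{s\bar s}\,\Delta_t\chi=\int\beta_{t\bar t}\,\Delta_s\chi+\Lambda\|\chi\|_{C^2}\,O(\varepsilon).
\end{equation}
Here the Laplacians and the measure are Euclidean.

Fix a smooth radial probability density $\mu$ on $\C$ with compact support in $\{\frac12<|t|<1\}$, and let $\mu_N(t)=N^{-2}\mu(t/N)$. Define
\[ k(t)=\frac1{2\pi}\int\Big(\log\max(|t|,N|t'|)-\log\max(|t|,|t'|)\Big)\mu(t')\,dA(t'). \]
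This is the logarithmic potential of $\mu_N-\mu$. It is smooth and nonnegative, it has compact support in $\{|t|<N\}$, and $\Delta k=\mu_N-\mu$. Moreover $\|k\|_{C^2}\le CN$, and
\[ \int k=\frac14\int|t|^2\Delta k\le\frac{N^2}4. \]

Take $\chi=\mu_N(s)k(t)$. Since $\int|\Delta\mu_N|\le CN^{-2}$, the integral on the right of (\ref{stokes}) is at most $C\Lambda$. By (\ref{beta}), the integral on the left is at least
\[ \int|V|^2\mu_N-\Lambda\int|V|^2\mu\ \ge\ |A\zeta|^2\int|t|^2\mu_N-e^2\Lambda\ \ge\ \frac{N^2}{4n^2}-e^2\Lambda. \]
Here we used that the terms of the Taylor series of $V$ are orthogonal on circles. Thus $N^2\le C_0\Lambda+\Lambda\,O(\varepsilon)$. As $\eta=6N/\tau$, this is (\ref{goal}). \qed

\vs

\x {\bf Proof of Theorem 3(a)}: \ Suppose that $M=X\times Y$ has such a metric. We absorb the constant $C$ into $G$. An embedded disc in $Y$ gives a holomorphic immersion $\Psi:X\times D\to M$ for which $\iota=\Psi(\cdot,0)$ is proper. This is all that we shall use.

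The field $W=\partial_t\Psi(\cdot,0)$ is holomorphic along $\iota$ and has no zeros. By Theorem 5, the function $f=\log|W|^2$ on $X$ is bounded above. By (\ref{hol}),
\begin{equation}\label{psh}
\partial_s\partial_{\bar s}(f\circ c)(0)\ge1
\end{equation}
for every germ of a holomorphic curve $c$ in $X$ with $|(\iota\circ c)'(0)|=1$.

The function $\psi(\rho)=\int_0^\rho G^{-1/2}$ is increasing, concave and unbounded. Since $\iota$ is proper and $M$ is complete, for each $\delta>0$ the function $f-\delta\,\psi(r\circ\iota)$ attains its maximum at some $x_\delta\in X$. As $\delta\to0$, these points leave every compact set. Otherwise a limit point would be a maximum point of $f$, contrary to (\ref{psh}). So we can fix $\delta<2/5$ with $\rho=r(\iota(x_\delta))>1$.

Put $\ell=G(\rho)^{-1/2}\le1$. Let $\gamma:[0,\ell]\to M$ be the final segment of a shortest unit-speed path from the base point to $\iota(x_\delta)$. Along $\gamma$ we have $|T|\le\ell^{-1}$ and $B\ge-\ell^{-2}$. Choose $c$ as in (\ref{psh}) with $c(0)=x_\delta$. Let $V(\lambda)$ be $\lambda/\ell$ times the Chern-parallel translate of $(\iota\circ c)'(0)$ to $\gamma(\lambda)$.

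For small $s\in\C$ there is a family of piecewise smooth paths $\gamma_s$, holomorphic in $s$, with
\[ \gamma_0=\gamma,\qquad\partial_s\gamma_s|_{s=0}=V,\qquad\gamma_s(0)=\gamma(0),\qquad\gamma_s(\ell)=\iota(c(s)). \]
Indeed, divide $\gamma$ into arcs that lie in coordinate charts. At each interior division point choose a holomorphic germ with velocity $V$, and at the two ends use the prescribed germs. On each arc set $\gamma_s=\gamma+sV+s^2V_2$ in coordinates, where $V_2(\lambda,s)$ is affine in $\lambda$ and is chosen to match the germs at the ends of the arc.

Let $\xi=\partial_\lambda\gamma_s$ and $E(s)=\int_0^\ell|\xi|^2d\lambda$. The field $\xi$ is holomorphic in $s$, and $\nabla_s\xi=\nabla_\lambda V+T(V,\xi)$ at $s=0$. By (\ref{hol}),
\[ E_{s\bar s}(0)=\int_0^\ell\Big(|\nabla_\lambda V+T(V,\xi)|^2-R(V,\ov V,\xi,\bar\xi)\Big)d\lambda\le\frac5\ell. \]
The length of $\gamma_s$ is at most $\frac12(\ell+E(s))$, and $E(0)=\ell$. Hence $r(\iota(c(s)))\le\rho+\frac12(E(s)-E(0))$, and the concavity of $\psi$ gives
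\[ \psi\big(r(\iota(c(s)))\big)\le\psi(\rho)+\tfrac\ell2\big(E(s)-E(0)\big). \]
It follows that $f(c(s))-\frac12\delta\ell E(s)$ has a local maximum at $s=0$. Together with (\ref{psh}) this gives $1\le5\delta/2$, a contradiction. \qed

\vs

\x {\bf Proof of Theorem 3(b)}: \ Here constants may depend on $G$ and $n$. Replacing $G$ by $4G$, we may assume that $G\ge4$. We first regularize $G^{-1/2}$ by setting
\[ q(\rho)=\frac1{(1+\rho)^2}\Big(G(0)^{-1/2}+2\int_0^\rho(1+t)G(t)^{-1/2}dt\Big). \]
This is a weighted average of $G^{-1/2}$ over $[0,\rho]$. Thus $G^{-1/2}\le q\le\frac12$, and $q$ is nonincreasing. Also $(1+\rho)^2q(\rho)$ is nondecreasing, and $\int_0^\infty q<\infty$ by Fubini's theorem.

Define $\rho_0=0$, $q_j=q(\rho_j)$ and $\rho_{j+1}=\rho_j+q_j$. Then $\rho_j\to\infty$ and $\frac49q_j\le q_{j+1}\le q_j$. Therefore
\[ \sum_jq_j^2\le\frac94\sum_jq_{j+1}(\rho_{j+1}-\rho_j)\le\frac94\int_0^\infty q<\infty. \]
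Choose $\kappa\in(0,1]$ with $n\kappa^2\sum q_j^2\le\frac12$, and define a holomorphic map $h:D\to\ell^2$ by
\[ h(z)=\kappa\big(q_jz^{2^j}\big)_{j\ge0}. \]
On the set $A_m=\{1-2^{-m}\le|z|<1-2^{-m-1}\}$, where $m\ge0$, we have
\begin{equation}\label{lac}
|h'|\ge\kappa e^{-1}2^mq_m,\qquad|h''|\le C4^mq_m.
\end{equation}
The first inequality comes from the component $j=m$. For the second, use $|h''|\le\sum_{j\ge1}4^jq_j|z|^{2^j-2}$. The numbers $4^jq_j$ increase with ratio at least $16/9$, so the terms with $j\le m+1$ contribute at most $C4^mq_m$. The other terms contribute at most $4^mq_m\sum_{i\ge2}4^i\exp(-2^{i-2})$.

Let $H(z)=(h(z_1),\dots,h(z_n))$, so that $|H|^2\le\frac12$ on $D^n$. Let $g$ be the K\"ahler metric with potential $-\log(1-|H|^2)$. Then
\[ \sum_i|h'(z_i)|^2|dz_i|^2\ \le\ g\ \le\ 4\sum_i|h'(z_i)|^2|dz_i|^2. \]
If $z_i\in A_m$, then the $i$-th coordinate of any path from $0$ to $z$ crosses $A_0,\dots,A_{m-1}$. By (\ref{lac}),
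\begin{equation}\label{dist}
r(z)\ge c\sum_{j<m}q_j=c\rho_m,\qquad c=\frac\kappa{2e}.
\end{equation}
In particular $g$ is complete.

To estimate the curvature, first keep only finitely many components of $h$, including the component $j=0$. Then $H$ is an immersion into a finite-dimensional unit ball, and $g$ is induced by the metric with potential $-\log(1-|w|^2)$. That metric has $-2\le B\le-1$. Its Christoffel symbols send a pair of vectors to a linear combination of the same two vectors. Hence the second fundamental form ${\rm II}(\xi,\zeta)$ is the normal component of $\big(h''(z_i)\xi^i\zeta^i\big)_{i=1}^n$, and
\[ |{\rm II}(\xi,\zeta)|\le2\max_i\frac{|h''(z_i)|}{|h'(z_i)|^2}\,|\xi|_g|\zeta|_g. \]
The Gauss equation now gives
\[ -2-4\max_i\frac{|h''(z_i)|^2}{|h'(z_i)|^4}\ \le\ B\ \le\ -1. \]
The truncated potentials converge smoothly on compact sets, so these inequalities also hold for the full series.

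Finally, if $z_i\in A_m$, then $|h''(z_i)|/|h'(z_i)|^2\le C/q_m$ by (\ref{lac}). By (\ref{dist}) and the monotonicity of $q$ and of $(1+\rho)^2q$,
\[ q_m\ge q(r/c)\ge c^2q(r)\ge c^2G(r)^{-1/2}. \]
Thus $B\ge-CG(r)$. \qed

\vs

\x {\bf Proof of Proposition 4}: \ The proof of Theorem 3(a) used only the map $\Psi$, and (\ref{tor}) holds on any manifold. This proves the first assertion. For a fibre bundle, take $X$ to be a component of a fibre, and let $\Psi$ be a trivialization over a small embedded disc in the base. A bounded symmetric domain of rank at least two contains a properly embedded bidisc by the polydisc theorem (see \cite{M}), and we take $\Psi$ to be this embedding. \qed

\vs\vs

\x {\bf \S 3. Remarks} \vs

(i) The closed form $\sigma$ cannot be omitted from Theorem 2. The metric $|dz|^2+|e^{z^2}dw|^2$ on $\C^2$ is complete and Chern-flat, while $|T|$ is a nonzero constant multiple of $|z|$. Examples with exponentially growing torsion appear in \cite{LWY}. On the other hand, letting $K\to0$ in Theorem 2 shows that a complete Chern-flat metric which is uniformly equivalent to a K\"ahler metric is itself K\"ahler.

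\vspace{2mm}

(ii) Theorem 2 has nothing to do with products. It removes the hypothesis of bounded torsion from any statement about complete Hermitian metrics with negatively pinched bisectional curvature. Note also that Proposition 4 applies to a holomorphic fibration, with base and fibres of positive dimensions, as soon as it is trivial over one embedded disc in the base.

\vspace{2mm}

(iii) Theorem 3 is sharp for K\"ahler metrics, and for Hermitian metrics with $|T|^2\le CG(r)$. With no assumption on the torsion we have reached only $G=o(\log^2r)$, because of the exponential in Theorem 2, which we do not claim to be optimal. Does Theorem 3(a) remain true when the condition on $T$ is deleted?

\end{document}
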